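\documentclass[a4paper,10pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{indentfirst}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\un}{\mathfrak{u}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{\bf\Large Pairs of positive periodic solutions of super-sublinear indefinite equations: regular oscillation can be dropped if and only if there is no friction}
\author{Claude}
\date{Autonomous unpublished manuscript}
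\maketitle

\begin{abstract}
\noindent
We consider the periodic problem for
\[
u''+cu'+\lambda a(t)g(u)=0,
\]
where $a$ changes sign and has negative mean, and $g$ is superlinear at zero and sublinear at infinity. Boscaggin, Feltrin and Zanolin found two positive solutions for large $\lambda$, provided that $g$ is regularly oscillating and $a$ has a positive hump. We remove the hump condition and determine the role of the oscillation condition. For $c=0$, continuity of $g$ is enough. The same is true for any $c$ if $\int_0^Ta^->e^{|c|T}\int_0^Ta^+$. In general, bounded oscillation on suitable sequences of intervals suffices. On the other hand, for every $c\neq0$ we construct a weight and a Lipschitz nonlinearity for which there is no positive periodic solution for any $\lambda\geq1$.

\smallskip\noindent
\textit{Mathematics Subject Classification:} 34B18, 34B15, 34C25, 47H11.

\noindent
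\textit{Keywords:} positive solutions, indefinite weight, upper and lower solutions, regular oscillation, Riesz products.
\end{abstract}

\section{Introduction}\label{sec-1}

We study the positive $T$-periodic solutions, in the Carath\'eodory sense, of
\begin{equation}\label{eq-main}
u''+cu'+\lambda a(t)g(u)=0.
\end{equation}
Here $c\in\R$, $\lambda>0$, the weight $a$ is $T$-periodic and locally integrable, and $g$ is a continuous function on $\R^+:=[0,+\infty)$ with
\[
g(0)=0,\qquad g(s)>0\quad\text{for } s>0. \leqno{(g_*)}
\]
The equation is called super-sublinear when
\[
(g_0)\quad\lim_{s\to0^+}\frac{g(s)}s=0,\qquad\qquad
(g_\infty)\quad\lim_{s\to+\infty}\frac{g(s)}s=0.
\]
We write $G(s):=\int_0^sg$ and $A^\pm:=\int_0^Ta^\pm$. If $a\not\equiv0$, a positive periodic solution can exist only when $a$ changes sign. If moreover $g$ is smooth with $g'>0$, one also needs
\[
\int_0^Ta(t)\,dt<0 \leqno{(a_*)}
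\]
(see \cite{BPT,BFZ16,BZ}).

For $c=0$, Boscaggin and Zanolin \cite{BZ} obtained two positive solutions for large $\lambda$ by variational methods, under $(a_*)$ and additional conditions on $g$, such as a power-like behavior at zero. The reference result for arbitrary $c$ is due to Boscaggin, Feltrin and Zanolin \cite[Theorem~1.1]{BFZ16}. It gives two positive $T$-periodic solutions for all large $\lambda$ under $(g_*)$, $(g_0)$, $(g_\infty)$, $(a_*)$ and two further hypotheses:
\begin{itemize}
\item $a$ has a positive hump, that is, $a\geq0$ and $a\not\equiv0$ on some interval;
\item $g$ is \emph{regularly oscillating} at zero and at infinity, that is, $g(\omega s)/g(s)\to1$ as $\omega\to1$ and $s\to0^+$ or $s\to+\infty$.
\end{itemize}
In a variant from the same paper, the second hypothesis is replaced by continuous differentiability near zero and infinity, with $g'(0)=g'(\infty)=0$. Extra hypotheses on $g$ also appear in later work on related equations, such as \cite{BF}. In \cite{BFZ18} they are avoided, and $3^m-1$ solutions are found, for weights $\lambda a^+-\mu a^-$ with $m$ positive humps. The price is that $\mu$ must exceed a threshold depending on $\lambda$ and $g$, so that result does not apply to \eqref{eq-main} with a given weight.

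This leaves a natural question: do $(g_*)$, $(g_0)$, $(g_\infty)$, $(a_*)$ and $a^+\not\equiv0$ suffice? We prove that the answer is yes for $c=0$ and no for every $c\neq0$.

\medskip

We say that a sequence of nondegenerate compact intervals $J_k\subseteq(0,+\infty)$ tends to $0$ if $\max J_k\to0$, and to $\infty$ if $\min J_k\to+\infty$. For $p\in\{0,\infty\}$ we introduce two conditions.
\begin{itemize}
\item[$(G_p)$] There are intervals $J_k\to p$ such that $|J_k|^{-2}\int_{J_k}g\to0$.
\item[$(O_p)$] There are intervals as in $(G_p)$ for which, in addition, the ratios $\max_{J_k}g/\min_{J_k}g$ are bounded.
\end{itemize}
Taking intervals $[s/2,s]$, we see that $(G_p)$ follows from $\liminf_{s\to p}G(s)/s^2=0$, and hence from $(g_p)$. Condition $(O_p)$ holds in both settings of \cite{BFZ16} and in many other cases (Remark~\ref{rem-O}). Our existence theorem is the following.

\begin{theorem}\label{th-1}
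Let $g$ be continuous, with $(g_*)$ and $\limsup_{s\to0^+}g(s)/s<+\infty$. Let $a$ be locally integrable and $T$-periodic, with $a^+\not\equiv0$. Assume one of the following:
\begin{itemize}
\item[\rm(i)] $A^->e^{|c|T}A^+$, and $g$ satisfies $(G_0)$ and $(G_\infty)$;
\item[\rm(ii)] $A^->A^+$, and $g$ satisfies $(O_0)$ and $(O_\infty)$.
\end{itemize}
Then there is $\lambda^*$ such that \eqref{eq-main} has at least two positive $T$-periodic solutions whenever $\lambda>\lambda^*$.
\end{theorem}

Part (ii) contains \cite[Theorem~1.1]{BFZ16} and its smooth variant. In part (i) the condition on the weight does not involve $g$ or $\lambda$, and $\lambda^*$ can be taken to be the number in \eqref{eq-l0}. For $c=0$ that condition is exactly $(a_*)$.

\begin{corollary}\label{cor-1}
Let $c=0$. If $g$ is continuous and satisfies $(g_*)$, $(g_0)$, $(g_\infty)$, and if $a$ satisfies $(a_*)$ and $a^+\not\equiv0$, then \eqref{eq-main} has at least two positive $T$-periodic solutions for all large $\lambda$.
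\end{corollary}

With any amount of friction, both solutions may be lost.

\begin{theorem}\label{th-2}
Let $c\neq0$ and $T>0$. There is a bounded, piecewise smooth, $T$-periodic weight $a$, satisfying $(a_*)$, positive on some interval and with finitely many sign changes in a period, for which the following hold.
\begin{itemize}
\item[\rm(i)] There is a function $g$, Lipschitz on $\R^+$, of class $\mathcal C^\infty$ on $(0,+\infty)$ and satisfying $(g_*)$, $(g_0)$, $(g_\infty)$, such that \eqref{eq-main} has no positive $T$-periodic solution for any $\lambda\geq1$.
\item[\rm(ii)] Let $\Theta(s)\to+\infty$ as $s\to0^+$ and as $s\to+\infty$. There is a function $g$ with the same regularity, satisfying $(g_*)$, $(g_0)$, $(g_\infty)$ and
\[
\frac1{\Theta(s)}\,\frac{s^2}{1+s^2}\leq g(s)\leq\Theta(s)\,\frac{s^2}{1+s^2}
\qquad\text{near $0$ and near $+\infty$},
\]
such that \eqref{eq-main} has no positive $T$-periodic solution for an unbounded set of values $\lambda>0$.
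\end{itemize}
\end{theorem}

If $\Theta$ is a constant, the inequalities in (ii) imply $(O_0)$ and $(O_\infty)$. In this sense the boundedness required in Theorem~\ref{th-1}(ii) is optimal. Theorem~\ref{th-2} also shows that, for $c\ne0$, the factor $e^{|c|T}$ in Theorem~\ref{th-1}(i) cannot be replaced by $1$. We do not determine the best factor.

Let us indicate where the ideas come from. We pass from upper and lower solutions to two positive solutions by the three-solution argument of Amann \cite{Am} (see also \cite{DH}). The lower solution comes from a Dirichlet minimization, in the spirit of \cite{Ra}. Conditions on $\liminf G(s)/s^2$ are classical for Dirichlet problems (see \cite{FOZ}), and Sovrano and Zanolin \cite{SZ} used them for indefinite Neumann problems whose potential oscillates at infinity. The new point in Theorem~\ref{th-1} is the construction of periodic upper solutions. Theorem~\ref{th-2} has an analogue for the forced pendulum, where friction can destroy the solutions given by variational methods \cite{OST}. Its mechanism is a ratchet effect (cf.~\cite{Re}), which we reproduce at all scales by means of Riesz products \cite{Zy}.

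Section~\ref{sec-2} reduces Theorem~\ref{th-1} to the existence of small and large upper solutions, and Section~\ref{sec-3} constructs them. Theorem~\ref{th-2} is proved in Section~\ref{sec-4}. Section~\ref{sec-5} treats the Neumann problem, where no oscillation condition is needed for any $c$.

\section{The abstract setting}\label{sec-2}

In this section $g$ and $a$ satisfy the assumptions of Theorem~\ref{th-1} that precede (i) and (ii). A subscript $T$ denotes spaces of $T$-periodic functions. A non-negative $\beta\in H^1_T$ is an \emph{upper solution} of \eqref{eq-main} if
\begin{equation}\label{eq-upper}
\int_0^T\bigl(\beta'\phi'-c\beta'\phi-\lambda a\,g(\beta)\phi\bigr)\,dt\geq0
\qquad\text{for all }\phi\in H^1_T,\ \phi\geq0.
\end{equation}
\emph{Lower solutions} are defined by the opposite inequality.

Given a lower solution $\alpha$ and an upper solution $\beta\geq\alpha$, put $\pi u:=\max\{\alpha,\min\{u,\beta\}\}$. For $u\in\mathcal C_T$, let $\Phi_{\alpha,\beta}u$ be the unique $T$-periodic solution $w$ of
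\[
-w''-cw'+w=\lambda a(t)g(\pi u)+\pi u.
\]
The map $\Phi_{\alpha,\beta}\colon\mathcal C_T\to\mathcal C_T$ is continuous and has relatively compact range. Hence its fixed point index is $1$ on every open set containing all its fixed points.

If $u$ is a fixed point, we test its equation and \eqref{eq-upper} with $\phi=(u-\beta)^+$. Since $\int_0^T\phi'\phi=0$, we get $\int_0^T(\phi'^2+\phi^2)\leq0$, so $u\leq\beta$. In the same way $u\geq\alpha$. Thus the fixed points are solutions of \eqref{eq-main} lying between $\alpha$ and $\beta$.

Finally, a non-negative solution $u\not\equiv0$ is positive. Indeed, $u$ solves a linear equation with the integrable coefficient $\lambda a\,g(u)/u$, and at a zero of $u$ we would have $u'=0$.

\subsection{Auxiliary lemmas}

Define
\begin{equation}\label{eq-l0}
\lambda_0:=\inf\left\{\frac{\int_0^Te^{ct}v'^2\,dt}{2\int_0^Te^{ct}aG(v)\,dt}\colon
v\in H^1_0(0,T),\ v\geq0,\ \int_0^Te^{ct}aG(v)\,dt>0\right\}.
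\end{equation}
This number is finite. To see it, approximate the indicator function of $\{a>0\}$ almost everywhere by test functions with values in $[0,1]$.

\begin{lemma}\label{lem-lower}
Let $\lambda>\lambda_0$. There is $R_0>0$ such that, for every upper solution $B\geq R_0$, we can find a lower solution $\alpha$ with $0\leq\alpha\leq B$ and $\alpha\not\equiv0$, having the following property: every $T$-periodic solution $u\geq\alpha$ satisfies $u>\alpha$ everywhere.
\end{lemma}

\begin{proof}
Choose $v\geq0$ in $H^1_0(0,T)$ with $\int_0^Te^{ct}(v'^2/2-\lambda aG(v))<0$, and let $R_0:=\max v$. Put $f(t,s):=\lambda a(t)g(\min\{s^+,B(t)\})$ and $F(t,s):=\int_0^sf(t,\xi)\,d\xi$. For $\eta>0$ the functional
\[
w\mapsto\int_0^Te^{ct}\Bigl(\frac{w'^2}2-F(t,w)+\eta(1+|a|)w\Bigr)dt
\]
is coercive and weakly lower semicontinuous on $H^1_0(0,T)$. Let $w$ be a minimizer. On non-positive functions the functional is at least $-C\eta^2$, while its value at $v$ has a negative limit as $\eta\to0$. So we can fix $\eta$ such that $w$ is positive somewhere. We have
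\[
w''+cw'+f(t,w)=\eta(1+|a|),
\]
and testing with $(w-B)^+$ gives $w\leq B$.

Let $(\sigma,\tau)$ be a component of $\{w>0\}$. Let $\alpha$ be the $T$-periodic function equal to $w$ on $[\sigma,\tau]$ and to $0$ on the rest of $[0,T]$. Since $w'(\sigma)\geq0\geq w'(\tau)$, it is a lower solution.

A solution $u\geq\alpha$ is positive, so it could touch $\alpha$ in $[0,T]$ only at some $t_0\in(\sigma,\tau)$. Then $d:=u-\alpha$ satisfies $d(t_0)=d'(t_0)=0$ and, by the continuity of $g$,
\[
d''+cd'=-\lambda a\,(g(u)-g(\alpha))-\eta(1+|a|)<0\quad\text{a.e.\ near }t_0.
\]
This forces $d<0$ in a punctured neighborhood of $t_0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem-two}
Let $\lambda>\lambda_0$. Suppose that \eqref{eq-main} has positive upper solutions with arbitrarily small maximum, and upper solutions with arbitrarily large minimum. Then it has at least two positive $T$-periodic solutions.
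\end{lemma}

\begin{proof}
Take $B$ and $\alpha$ as in Lemma~\ref{lem-lower}, and a positive upper solution $\beta\leq B$ with $\max\beta<\max\alpha$. The open sets $\Omega_1:=\{u<\beta\}$ and $\Omega_2:=\{u>\alpha\}$ of $\mathcal C_T$ have disjoint closures. Moreover,
\[
\Phi_{0,B}=\Phi_{0,\beta}\ \text{ on }\overline{\Omega_1},\qquad
\Phi_{0,B}=\Phi_{\alpha,B}\ \text{ on }\overline{\Omega_2}.
\]
All fixed points of $\Phi_{\alpha,B}$ lie in $\Omega_2$. Hence $\Phi_{0,B}$ has index $1$ on $\Omega_2$, which gives a first positive solution.

If $\Phi_{0,\beta}$ has a nonzero fixed point, this is a second one. Otherwise $\Phi_{0,B}$ has index $1$ on $\Omega_1$, and therefore index $-1$ on the complement of $\overline{\Omega_1}\cup\overline{\Omega_2}$. This set does not contain $0$, so it contains a second positive solution.
\end{proof}

\subsection{Proof of Theorem~\ref{th-1}: the general strategy}

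The upper solutions are supplied by two propositions.

\begin{proposition}\label{prop-A}
Suppose that $\theta:=e^{|c|T}A^+/A^-<1$. If $0<r<R$ and
\begin{equation}\label{eq-rR}
2T\lambda e^{|c|T}A^+\int_r^Rg(s)\,ds<(1-\sqrt\theta)^2(R-r)^2,
\end{equation}
then \eqref{eq-main} has an upper solution with values in $[r,R]$.
\end{proposition}

\begin{proposition}\label{prop-B}
Assume $(a_*)$, and let $J_k$ be as in $(O_p)$. For every sufficiently large $\lambda$ there are infinitely many $k$ such that \eqref{eq-main} has an upper solution with values in $J_k$.
\end{proposition}

In case (i), for any fixed $\lambda$, the intervals in $(G_0)$ and $(G_\infty)$ satisfy \eqref{eq-rR} for large $k$. So Lemma~\ref{lem-two} applies for every $\lambda>\lambda_0$. In case (ii) it applies for all large $\lambda$, by Proposition~\ref{prop-B} with $p=0$ and $p=\infty$. Theorem~\ref{th-1} is thus reduced to the two propositions.

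\begin{remark}\label{rem-O}
Under $(g_p)$, each of the following properties near $p$ implies $(O_p)$.

(a) For some $\omega>1$, the ratio of the maximum to the minimum of $g$ on $[s,\omega s]$ is bounded. This covers regularly oscillating functions, and their products with any continuous factor lying between two positive constants.

(b) $g$ is continuously differentiable and $g'(s)\to0$ as $s\to p$. Take $J_k=[s_k,s_k+kg(s_k)]$, with $s_k$ so close to $p$ that $J_k\to p$ and $k|g'|\leq1/2$ on $J_k$.

(c) $g$ is non-decreasing. If $p=\infty$ and $g$ is bounded, (a) applies. Otherwise choose $s_j$ with $g(s_j)=2^j$, where $j\to-\infty$ if $p=0$ and $j\to+\infty$ if $p=\infty$. If $s_{j+1}-s_j=O(2^j)$, summation gives $s_j=O(2^j)$, against $(g_p)$. So a subsequence of the intervals $[s_j,s_{j+1}]$ will do.
\end{remark}

\section{Proof of Theorem~\ref{th-1}: the technical details}\label{sec-3}

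\subsection{Upper solutions for an arbitrary nonlinearity}\label{sec-3.1}

We prove Proposition~\ref{prop-A}. Reversing time if necessary, we assume $c\geq0$. Put $\cG(s):=G(s)-G(r)$. We shall raise a discretized function from the level $r$ until it becomes an upper solution. The equation has no action functional when $c>0$, but a weighted energy balance will show that the process stops below $R$.

\smallskip\noindent
\textit{Step 1. A barrier level.} There is $M\in(r,R]$ such that
\begin{equation}\label{eq-barrier}
\frac{(M-m)^2}{2T}+\lambda A^-\cG(m)>\lambda e^{cT}A^+\cG(M)\qquad\text{for all }m\in[r,M].
\end{equation}
If not, we find inductively $R=M_0\geq M_1\geq\dots\geq r$ with
\[
\cG(M_{k+1})\leq\theta\,\cG(M_k),\qquad (M_k-M_{k+1})^2\leq2T\lambda e^{cT}A^+\cG(M_k)
\]
(if the sequence reaches $r$, it stays there). Then $M_k\to r$. Summing the differences, we get $(1-\sqrt\theta)(R-r)\leq(2T\lambda e^{cT}A^+\cG(R))^{1/2}$, contrary to \eqref{eq-rR}.

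\smallskip\noindent
\textit{Step 2. A discrete process.} For $n\geq3$ set
\[
\Delta:=T/n,\qquad q:=e^{c\Delta}\geq1,\qquad h:=(M-r)/n^3,\qquad a_i:=\int_{i\Delta}^{(i+1)\Delta}a(t)\,dt.
\]
Each site $i\in\mathbb Z/n\mathbb Z$ carries an integer height $k_i$, initially $0$, and the value $x_i:=r+hk_i$. We are allowed to raise $k_i$ by one if
\begin{equation}\label{eq-move}
\frac{q(x_{i+1}-x_i)+(x_{i-1}-x_i)}\Delta+\lambda a_i\frac{G(x_i+h)-G(x_i)}h>\frac{(1+q)h}\Delta.
\end{equation}
We perform allowed moves one at a time, in any order, until either $\max_ix_i=M$ or no move is allowed. This takes finitely many moves.

\smallskip\noindent
\textit{Step 3. For large $n$ the level $M$ is not reached.} For $k\geq1$, let $(i,k)$ denote the move, performed or not, that brings site $i$ to height $k$. We draw an arrow from a performed move $(j,l)$ to $(i,k)$ whenever
\[
i=j\pm1,\qquad k<l,\qquad (i,k)\text{ was not performed before }(j,l).
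\]
Suppose that $(i,k)$ is performed while a neighbor $j$ has height $k_j$. Then $(i,k)$ receives $(k_j-k)^+$ arrows from site $j$ and sends $(k-1-k_j)^+$ arrows to site $j$. The first number minus the second is at least $k_j-k=(x_j-x_i)/h-1$, where $x_i$ is the value before the move. As $q\geq1$, \eqref{eq-move} gives
\begin{equation}\label{eq-balance}
\frac{h^2}\Delta\bigl(q\,\mathrm{in}(i,k)-\mathrm{out}(i,k)\bigr)
+\lambda a_i\bigl(\cG(r+hk)-\cG(r+h(k-1))\bigr)>0,
\end{equation}
where ``in'' and ``out'' count all incoming and outgoing arrows.

Along a directed path of performed moves, time increases and height decreases. At a single site, later moves are higher. So such a path never visits a site twice, and it has at most $n-1$ arrows. Let $d(i,k)$ be the maximal number of arrows in such a path starting from $(i,k)$, and set
\[
\psi(i,k):=q^{d(i,k)}\in[1,e^{cT}].
\]
We multiply \eqref{eq-balance} by $\psi(i,k)$ and sum over the performed moves. Up to the factor $h^2/\Delta$, an arrow between two performed moves contributes $q\psi(\text{head})-\psi(\text{tail})\leq0$. An arrow whose head is never performed contributes at most $-1$. If the final heights at $i$ and $i+1$ differ by $D_i\geq0$, there are $D_i(D_i-1)/2$ arrows of the latter kind between these two sites.

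Suppose that the final values have maximum $M$, and call their minimum $m$. We obtain
\[
\frac{h^2}{2\Delta}\sum_i\bigl((D_i-1)^+\bigr)^2\leq\lambda e^{cT}A^+\cG(M)-\lambda A^-\cG(m).
\]
Since $h\sum_iD_i\geq M-m$, the Cauchy--Schwarz inequality shows that the left-hand side is at least $((M-m-nh)^+)^2/(2T)$. Now $nh\to0$, and by compactness \eqref{eq-barrier} holds with a margin independent of $m$. This is a contradiction for large $n$.

\smallskip\noindent
\textit{Step 4. Passage to the limit.} For large $n$ the process therefore stops with no move allowed. With $y_i:=(x_{i+1}-x_i)/\Delta$ and suitable $\xi_i\in[x_i,x_i+h]\subseteq[r,M]$, this means that
\begin{equation}\label{eq-disc}
qy_i-y_{i-1}+\lambda a_ig(\xi_i)\leq(1+q)h/\Delta=O(n^{-2})\qquad\text{for all }i.
\end{equation}
In particular $\sum_i(qy_i-y_{i-1})^+$ is bounded independently of $n$. Since $\sum_iy_i=0$, some $y_i$ is non-positive and some is non-negative. We iterate forward from the former and backward from the latter, using $q^n=e^{cT}$, and find that $\max_i|y_i|$ is bounded.

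Along a subsequence, the piecewise affine functions with values $x_i$ at $i\Delta$ then converge, uniformly and weakly in $H^1_T$, to some $\beta$ with $r\leq\beta\leq M$. Let $\phi\geq0$ be smooth and periodic, and put $\phi_i:=\phi(i\Delta)$. We have
\[
\sum_i(qy_i-y_{i-1})\phi_i=\sum_iy_i(q\phi_i-\phi_{i+1})\to\int_0^T\beta'(c\phi-\phi')\,dt
\]
and $\sum_ia_ig(\xi_i)\phi_i\to\int_0^Tag(\beta)\phi\,dt$. So \eqref{eq-disc} yields \eqref{eq-upper} for smooth $\phi$, and by density for all $\phi$. \qed

\subsection{Upper solutions under bounded oscillation}

We first show that it is enough for the nonlinearity to be weakly close to a constant on one interval.

\begin{lemma}\label{lem-flat}
Assume $(a_*)$ and let $C\geq1$. There are $K,\delta>0$ with the following property. If $f\colon[0,K]\to[1,C]$ is continuous, has mean value $\bar f$, and
\begin{equation}\label{eq-flat}
\Bigl|\int_0^x(f-\bar f)\Bigr|\leq\delta\qquad\text{for all }x\in[0,K],
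\end{equation}
then $v''+cv'+a(t)f(v)=0$ has an upper solution with values in $[0,K]$.
\end{lemma}

\begin{proof}
Fix $K>2CTe^{|c|T}\|a\|_{L^1_T}$ and extend $f$ continuously by constants. By Schauder's theorem the equation has a solution on $[0,T]$ with $v(0)=v(T)=K/2$. Since $v'$ vanishes somewhere, $|v'|\leq Ce^{|c|T}\|a\|_{L^1_T}$, so $v$ takes values in $[0,K]$. Its periodic extension is an upper solution provided that
\[
v'(T)-v'(0)=-\int_0^Taf(v)\,dt\geq0.
\]

If no $\delta$ works, there are $f_k$ satisfying \eqref{eq-flat} with $\delta_k\to0$, and corresponding solutions $v_k$ with $\int_0^Taf_k(v_k)>0$. Along a subsequence, $v_k\to v$ in $\mathcal C^1$, $\bar f_k\to\bar f\geq1$, and $f_k(v_k)\to\chi\geq1$ weakly$^*$ in $L^\infty$. Then $v''+cv'+a\chi=0$.

The functions $\int_0^{v_k(t)}f_k$ converge uniformly to $\bar fv(t)$. Differentiating, we get $\chi v'=\bar fv'$ a.e., so $\chi=\bar f$ a.e.\ on $\{v'\neq0\}$. On $\{v'=0\}$ we have $v''=0$ a.e., and hence $a=0$ a.e. Thus $a\chi=\bar fa$ a.e., and
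\[
\int_0^Taf_k(v_k)\,dt\to\bar f\int_0^Ta\,dt<0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-B}]
We use a density increment argument. Let $g_k:=\min_{J_k}g$, and let $C$ be such that $g\leq Cg_k$ on $J_k$ for all $k$. By $(G_p)$, $|J_k|/g_k\to+\infty$. Take $K,\delta$ from Lemma~\ref{lem-flat} and an integer $N$ with $N\delta/(2K)>C$.

If the proposition fails, there are $\lambda_1>\dots>\lambda_{N+1}$ with $K\lambda_{j+1}/\lambda_j\leq\delta/(2C)$ such that, for all large $k$, none of the corresponding equations has an upper solution with values in $J_k$. Fix such a $k$ with $|J_k|\geq K\lambda_1g_k$.

Let $j\leq N$ and let $I=[s,s+K\lambda_jg_k]\subseteq J_k$. The substitution $u=s+\lambda_jg_kv$ turns \eqref{eq-main}, with $\lambda=\lambda_j$, into the equation of Lemma~\ref{lem-flat} with $f(x)=g(s+\lambda_jg_kx)/g_k$. So \eqref{eq-flat} fails at some $x$, and the integral of $f-\bar f$ over one of $[0,x]$, $[x,K]$ exceeds $\delta$. Cut that interval into pieces of length $K\lambda_{j+1}/\lambda_j$ and a shorter remainder. The remainder contributes at most $\delta/2$. Hence on some piece the mean of $f$ exceeds $\bar f+\delta/(2K)$.

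In other words, $I$ contains an interval of length $K\lambda_{j+1}g_k$ on which the mean of $g/g_k$ is larger than on $I$ by at least $\delta/(2K)$. After $N$ steps the mean exceeds $C$, which is impossible.
\end{proof}

\section{Proof of Theorem~\ref{th-2}: nonexistence results}\label{sec-4}

Fix $c\neq0$. The weight will be concentrated near the five points $t_\nu:=\nu T/5$, $\nu=0,\dots,4$. Near each of them a solution makes a fast excursion, and its derivative changes by an amount that depends on the oscillations of the nonlinearity. In a suitable limit this gives a system of five inequalities. We first design a system that has no solution, and then justify the limit.

\subsection{The limit system}

Put $q:=e^{cT/5}$ and $\mu:=c/(q-1)>0$. For $x=(x_\nu)\in\R^5$, with indices modulo $5$, let
\[
(\cD x)_\nu:=\mu q(x_{\nu+1}-x_\nu)-\mu(x_\nu-x_{\nu-1}).
\]
If $v''+cv'=0$ between consecutive points $t_\nu$ and $v(t_\nu)=x_\nu$, then
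\begin{equation}\label{eq-slopes}
v'(t_\nu^+)=\mu q(x_{\nu+1}-x_\nu),\qquad v'(t_\nu^-)=\mu(x_\nu-x_{\nu-1}).
\end{equation}

Let $\mathscr G$ be the set of sequences $\gamma=(\gamma_j)_{j\in\mathbb Z}$ of the form
\[
\gamma_j(x)=\chi_j\sin(4^j\omega x+\phi_j),\qquad
\omega\in[1,4],\quad\phi_j\in\R,\quad\chi_j\in\{0,1\},\quad\chi_0=1.
\]
For a real $m\in L^1(\R)$, write $\widehat m(\xi):=\int m(w)e^{\ii\xi w}dw$ and
\[
\|m\|_*:=2\sup_{\omega>0}\sum_{j\in\mathbb Z}4^j\omega\,|\widehat m(4^j\omega)|.
\]
This norm is invariant under the dilations $m\mapsto m(\cdot/L)$. From the bound $\xi|\widehat m(\xi)|\leq\min\{\xi\|m\|_{L^1},\xi^{-1}\operatorname{Var}(m')\}$ we get
\begin{equation}\label{eq-interp}
\|m\|_*\leq C\|m\|_{L^1}^{1/2}\operatorname{Var}(m')^{1/2}.
\end{equation}
When $\|m\|_*<\infty$ and $\gamma\in\mathscr G$, we set
\begin{align*}
\cF_\gamma[m](x)&:=-2\sum_j\int m(w)\gamma_j'(x+w)\,dw\\
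&\phantom{:}=-2\sum_j\chi_j4^j\omega\operatorname{Re}\bigl(\widehat m(4^j\omega)e^{\ii(4^j\omega x+\phi_j)}\bigr),
\end{align*}
so that $|\cF_\gamma[m]|\leq\|m\|_*$. A \emph{profile} is a continuous function $m$, positive on an interval $(0,L)$ and zero elsewhere, such that $m^2$ is piecewise affine with finitely many pieces.

\begin{lemma}\label{lem-system}
There are $\eta>0$ and profiles $m_0,\dots,m_4$ of finite norm such that, for every $\gamma\in\mathscr G$, the system
\begin{equation}\label{eq-system}
(\cD x)_\nu\leq\eta+\cF_\gamma[m_\nu](x_\nu),\qquad\nu=0,\dots,4,
\end{equation}
has no solution $x\in\R^5$.
\end{lemma}

\begin{proof}
\textit{Step 1. A model system.} Let $\zeta:=\exp(2\pi\ii\operatorname{sgn}(c)/5)$, and consider functions of the form
\begin{equation}\label{eq-model}
N_\nu(s)=\operatorname{Re}\sum_{l=1}^2A_l\zeta^{l\nu}e^{\ii\xi_ls},\qquad
A_l\in\mathbb C,\quad\max_l|A_l|=1,\quad\xi_l\in[3/4,6].
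\end{equation}
We claim that there are $\delta,\eta>0$, independent of $A_l$ and $\xi_l$, such that
\begin{equation}\label{eq-claim}
\max_\nu\bigl((\cD x)_\nu-\delta N_\nu(x_\nu)\bigr)\geq3\eta\qquad\text{for all }x\in\R^5.
\end{equation}

The vector $(\zeta^{l\nu})_\nu$ is an eigenvector of $\cD$, with eigenvalue $d_l=\mu(q(\zeta^l-1)+\zeta^{-l}-1)$. For $l=1,2$ we have
\[
\operatorname{Im}d_l=|c|\sin(2\pi l/5)>0.
\]
This is the point where friction is essential. In particular, $\cD$ is invertible on vectors of mean zero. Put $Z_\nu(s):=\operatorname{Re}\sum_lA_ld_l^{-1}\zeta^{l\nu}e^{\ii\xi_ls}$, so that $\cD Z=N$. By orthogonality of the characters of $\mathbb Z/5\mathbb Z$,
\[
\frac15\sum_\nu N_\nu'(s)Z_\nu(s)=-\frac12\sum_{l=1}^2\xi_l|A_l|^2\frac{\operatorname{Im}d_l}{|d_l|^2}=:-b.
\]
The number $b$ is bounded below by a positive constant depending only on $c$ and $T$. Let $Y(s)$ be the vector of mean zero with $(\cD Y)_\nu=N_\nu'Z_\nu+b$, and set
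\[
X_\nu(s):=s+\delta Z_\nu(s)+\delta^2Y_\nu(s).
\]
Taylor's formula gives $(\cD X(s))_\nu-\delta N_\nu(X_\nu(s))=b\delta^2+O(\delta^3)$, uniformly in $s$, $A_l$, $\xi_l$. We fix $\delta$ and $\eta$ so that this is always at least $3\eta$.

Given $x$, by continuity there is $s$ with $\min_\nu(x_\nu-X_\nu(s))=0$. At an index attaining the minimum, $x_\nu=X_\nu(s)$ and $(\cD x)_\nu\geq(\cD X(s))_\nu$. This proves \eqref{eq-claim}.

\smallskip\noindent
\textit{Step 2. Realization by functions of small amplitude.} Take a smooth $\psi_1\colon\R\to[0,1]$, supported in $(3/4,3)$ and equal to $1$ on $[1,2]$, and put $\psi_2(\xi):=\psi_1(\xi/2)$. For $M>0$ let $n_\nu$ be the real Schwartz function with
\[
\widehat n_\nu(\xi)=-\frac\delta{2\xi}\,e^{\ii M\xi^2}\sum_{l=1}^2\zeta^{l\nu}\psi_l(\xi)\qquad\text{for }\xi>0.
\]
Let $\gamma\in\mathscr G$. The support of each $\psi_l$ contains at most one of the numbers $4^j\omega$. Moreover $\chi_0=1$, and $\psi_l(\omega)=1$ for some $l$. Hence, whatever $M$ is,
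\[
\cF_\gamma[n_\nu]=\delta N_\nu\quad\text{for some $(N_\nu)$ of the form \eqref{eq-model}.}
\]
On the other hand, van der Corput's lemma gives $\|n_\nu\|_\infty=O(M^{-1/2})$.

\smallskip\noindent
\textit{Step 3. Realization by profiles.} Fix a function $m_*$ which is smooth and positive on $(-1,1)$, zero elsewhere, equal to $1$ on $[-1/2,1/2]$, and equal to $\sqrt{1-|w|}$ for $|w|<1$ close to $1$. Then $|\widehat m_*(\xi)|\leq C(1+|\xi|)^{-3/2}$, so $\|m_*\|_*<\infty$. We make the following choices in order.
\begin{itemize}
\item Take $\kappa>0$ with $\kappa\|m_*\|_*<\eta/3$.
\item Take $M$ with $\|n_\nu\|_\infty<\kappa$ for all $\nu$.
\item Using \eqref{eq-interp}, cut off $n_\nu$ to $\tilde n_\nu\in\mathcal C_c^\infty(\R)$, with $|\tilde n_\nu|<\kappa$ and $\|\tilde n_\nu-n_\nu\|_*<\eta/3$.
\item Take $L$ such that all $\tilde n_\nu$ are supported in $[-L/2,L/2]$.
\end{itemize}
The function $\bar m_\nu:=\kappa m_*(\cdot/L)+\tilde n_\nu$ is positive on $(-L,L)$, and $\|\bar m_\nu-n_\nu\|_*<2\eta/3$ by dilation invariance. Its square is smooth on $[-L,L]$ and affine near the endpoints.

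Let $m_\nu^2$ be the piecewise affine interpolant of $\bar m_\nu^2$ on a uniform mesh of $[-L,L]$. As the mesh is refined, $m_\nu-\bar m_\nu$ is supported in a fixed compact subset of $(-L,L)$ and tends to $0$ uniformly, while the variation of its derivative stays bounded. By \eqref{eq-interp}, a fine mesh gives $\|m_\nu-n_\nu\|_*<\eta$. Then \eqref{eq-system} is incompatible with \eqref{eq-claim}.

Finally, we translate the five supports to $[0,2L]$. This amounts to adding the same constant to all $x_\nu$, which does not change $\cD x$.
\end{proof}

\subsection{The weight and the nonlinearity}

For each profile let $W_\nu\colon[0,\tau_\nu]\to\R$ be the motion that goes from $0$ to the other end of the support of $m_\nu$ and back, without pausing, with $|W_\nu'|=m_\nu(W_\nu)$. The time $\tau_\nu$ is finite, $W_\nu$ is of class $\mathcal C^1$, and $W_\nu''=\frac12(m_\nu^2)'(W_\nu)$ is a step function. Both $W_\nu$ and $W_\nu'$ vanish at $0$ and $\tau_\nu$. On its first step, $W_\nu''$ is positive. Let $h_\nu$ be the indicator function of that step, divided by its length.

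For small $\eps>0$ introduce the fast time
\[
\tau=\frac{1-e^{-c(t-t_\nu)}}{c\eps}.
\]
The interval $0\leq\tau\leq\tau_\nu$ corresponds to an interval $[t_\nu,t_\nu']$ of length $O(\eps)$. Define
\begin{equation}\label{eq-weight}
a(t):=-\eps^{-2}e^{-2c(t-t_\nu)}\bigl(W_\nu''(\tau)+\eps\eta h_\nu(\tau)\bigr)\qquad\text{on }[t_\nu,t_\nu'],
\end{equation}
let $a:=0$ on the rest of $[0,T]$, and extend it periodically. Since $\int W_\nu''=\int\tau W_\nu''=0$,
\[
\int_0^Ta\,dt=-\eta\sum_\nu\int_0^{\tau_\nu}(1-c\eps\tau)h_\nu(\tau)\,d\tau<0.
\]
So $a$ has the properties listed in Theorem~\ref{th-2}. On $[t_\nu,t_\nu']$, an equation $v''+cv'+a(t)f(v)=0$ becomes, for $U(\tau)=v(t)$,
\begin{equation}\label{eq-fast}
U''=(W_\nu''+\eps\eta h_\nu)f(U),\qquad\text{and}\qquad U'(\tau)=\eps e^{c(t-t_\nu)}v'(t).
\end{equation}

Next, for $\cN\subseteq\mathbb N=\{0,1,\dots\}$, consider the smooth positive function
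\[
\rho(y):=\prod_{i\in\cN}\bigl(1+\eps\sin(4^{-i}y)\bigr),\qquad y\in\R.
\]
For $\eps\leq1/2$ we have $|\rho'/\rho|\leq3\eps$ and
\begin{equation}\label{eq-logrho}
|\log\rho(y)|\leq2\eps\,\#\{i\in\cN\colon4^i\leq|y|\}+3\eps.
\end{equation}
For small $\eps$ the right-hand side is at most $\frac14\log(2+|y|)$. So $S(y):=\int_0^y\rho$ is a diffeomorphism of $\R$, and we can define $\varphi\colon\R\to(0,+\infty)$ by $\varphi(S(y))=\rho(y)$. With an absolute constant $C$,
\begin{equation}\label{eq-phi}
|S^{-1}(z)|\leq C(1+|z|)^{4/3},\qquad\varphi(z)\leq C(1+|z|)^{1/3},\qquad|\varphi'(z)|\leq3\eps.
\end{equation}
Finally, put
\[
\Lambda_n:=4^n(1+\eps^2/2)^{-\#\{i\in\cN\colon i<n\}}.
\]
This sequence increases from $\Lambda_0=1$ to $+\infty$, and $\Lambda_{n+1}\leq4\Lambda_n$.

\begin{proposition}\label{prop-C}
For all sufficiently small $\eps$ the following holds. If $\cN\subseteq\mathbb N$, $n\in\cN$ and $\lambda\in[\Lambda_n,\Lambda_{n+1}]$, then there is no solution on $[0,T]$ of
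\begin{equation}\label{eq-z}
z''+cz'+\lambda a(t)\varphi(z)=0,\qquad z(0)=z(T),\quad z'(0)\leq z'(T).
\end{equation}
\end{proposition}

\subsection{Proof of Proposition~\ref{prop-C}}

Throughout this subsection we consider a sequence of data $(\eps,\cN,n,\lambda)$ as in the statement, with $\eps\to0$. We omit the index of the sequence. Limits and bounds refer to its tail.

Put $\omega:=\lambda/\Lambda_n\in[1,4]$ and $\ell:=4^n\omega$. We define a local unit of length $\un$ by
\[
\un(S(y)):=\ell\prod_{i\in\cN,\ i\geq n}\bigl(1+\eps\sin(4^{-i}y)\bigr).
\]
\emph{Rescaling at $z_*$} means writing $z=z_*+\un(z_*)v$. The equation in \eqref{eq-z} then becomes
\[
v''+cv'+a(t)f(v)=0,\qquad f(v):=\frac{\lambda\,\varphi(z_*+\un(z_*)v)}{\un(z_*)}.
\]
The primitive $F(v):=\int_0^vf$ is a diffeomorphism of $\R$. We define $\Gamma$ by
\[
F^{-1}(\sigma)=\sigma-\eps\Gamma(\sigma).
\]
The function $f$ need not be uniformly close to $1$, but $\Gamma$ is well behaved.

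\begin{lemma}\label{lem-blow}
For any sequence of centers $z_*$ the following hold.
\begin{itemize}
\item[\rm(a)] $\un(z_*+\un(z_*)v)/\un(z_*)\to1$ locally uniformly in $v$.
\item[\rm(b)] $\Gamma$ is bounded in $\mathcal C^{0,3/4}$ on every bounded interval.
\item[\rm(c)] Along a subsequence, there are $\gamma\in\mathscr G$ and constants $c_j$ such that
\[
\Gamma(\sigma)\to\sum_{j\in\mathbb Z}\int_0^\sigma(\gamma_j-c_j)\qquad\text{locally uniformly}.
\]
The series converges in $\mathcal C^{0,3/4}$ on bounded intervals.
\end{itemize}
\end{lemma}

\begin{proof}
Write $z_*=S(y_*)$ and $z=S(y_*+\ell x)$. Let $\chi_j=1$ if $n-j\in\cN$ and $\chi_j=0$ otherwise, and put
\[
\tilde\gamma_j(x):=\chi_j\sin(4^j\omega x+4^{j-n}y_*).
\]
Since $n\in\cN$, we have $\tilde\gamma\in\mathscr G$. Along a diagonal subsequence, $\omega$, each $\chi_j$ and each phase modulo $2\pi$ converge. This defines $\gamma\in\mathscr G$. The subsequence is needed only in the statements that involve $\gamma$. Set
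\[
K(x):=\frac{\un(z)}{\un(z_*)}=\prod_{j\leq0}\frac{1+\eps\tilde\gamma_j(x)}{1+\eps\tilde\gamma_j(0)},
\]
\[
P_1:=K\prod_{j\geq1}(1+\eps\tilde\gamma_j),\qquad
P_2:=K^2\prod_{j\geq1}\frac{(1+\eps\tilde\gamma_j)^2}{1+\chi_j\eps^2/2}.
\]
The products over $j\geq1$ are finite. We have $dv/dx=P_1$ and $f=\lambda P_1/\ell$. The definition of $\Lambda_n$ gives $\lambda P_1^2/\ell=P_2$. Therefore
\begin{equation}\label{eq-param}
v=\int_0^xP_1,\qquad\sigma:=F(v)=\int_0^xP_2,\qquad\Gamma(\sigma)=\frac1\eps\int_0^x(P_2-P_1).
\end{equation}

Below, $I$ is any subinterval of a fixed bounded interval, and $b\in\{1,2\}$. We have $K(0)=1$ and $|K'/K|\leq C\eps$, and $K'/(\eps K)\to\sum_{j\leq0}\gamma_j'$ locally uniformly. Hence, locally uniformly,
\begin{equation}\label{eq-low}
\frac{K^b-1}\eps\to b\sum_{j\leq0}\bigl(\gamma_j-\gamma_j(0)\bigr).
\end{equation}

Write $P_b=K^b\prod_{j\geq1}(1+\pi_j)$. Each $\pi_j$ is a trigonometric polynomial with frequencies among $\pm4^j\omega$ and $\pm2\cdot4^j\omega$. The moduli of its coefficients sum to at most $3\eps$, and $\pi_j/\eps\to b\gamma_j$ locally uniformly. Now
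\[
P_b=K^b\Bigl(1+\sum_{j\geq1}r_j\Bigr),\qquad r_j:=\pi_j\prod_{1\leq i<j}(1+\pi_i).
\]
The frequencies of $r_j$ have modulus at least $4^j-2(4+\dots+4^{j-1})\geq4^j/3$. The moduli of its coefficients sum to at most $3\eps(1+3\eps)^j$. Using either the trivial bound or an integration by parts, we get for small $\eps$
\begin{equation}\label{eq-high}
\Bigl|\int_IK^br_j\Bigr|\leq C\eps(1+3\eps)^j\min\{|I|,4^{-j}\}\leq C\eps\,4^{-j/20}|I|^{9/10}.
\end{equation}
Thus $\eps^{-1}\int_0^x(P_b-1)$ is locally bounded in $\mathcal C^{0,9/10}$. In particular $v$ and $\sigma$, which are increasing functions of $x$, converge locally uniformly to the identity, and so do their inverses. As $K\to1$, this proves (a).

Put $c_j:=\gamma_j(0)$ for $j\leq0$ and $c_j:=0$ for $j\geq1$. By \eqref{eq-low}, \eqref{eq-high} and dominated convergence,
\[
\frac1\eps\int_0^x(P_b-1)\to b\sum_j\int_0^x(\gamma_j-c_j)\qquad\text{locally uniformly}.
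\]
On a bounded interval, the $j$-th term has $\mathcal C^{0,3/4}$ norm $O(4^{-|j|/4})$. With \eqref{eq-param}, this gives (c).

For (b), let $0<|I|\leq1$ and choose $j\geq1$ with $2\pi4^{-j}\leq|I|<8\pi4^{-j}$. Then $I$ contains a period, of length $2\pi4^{-j}/\omega$, of the positive function $\prod_{i\geq j}(1+\pi_i)$. This function has mean $1$, by the same count of frequencies. Hence, for small $\eps$,
\[
\int_IP_2\geq C^{-1}(1-3\eps)^j4^{-j}\geq C^{-2}|I|^{10/9}.
\]
So $x$, as a function of $\sigma$, is locally bounded in $\mathcal C^{0,9/10}$. Since $(9/10)^2>3/4$, (b) follows from \eqref{eq-param}.
\end{proof}

The next lemma describes one excursion.

\begin{lemma}\label{lem-kick}
Let $U$ solve the equation in \eqref{eq-fast} on $[0,\tau_\nu]$, with $f$ as above.
\begin{itemize}
\item[\rm(a)] Suppose that $(U,U')$ is bounded at some point, which may vary along the sequence. Then $U$ is uniformly bounded, and the oscillation of $U'-W_\nu'$ on $[0,\tau_\nu]$ is $O(\eps)$.
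\item[\rm(b)] Suppose that $U(0)\to x$ and $U'(0)\to0$, and that the convergence in Lemma~\ref{lem-blow}(c) holds. Then $U\to x+W_\nu$ in $\mathcal C^1$, and
\[
\frac{U'(\tau_\nu)-U'(0)}\eps\to\eta+\cF_\gamma[m_\nu](x).
\]
\end{itemize}
\end{lemma}

\begin{proof}
On a step where $W_\nu''=0$, the function $U'-W_\nu'$ is constant. On any other step the equation is $U''=Bf(U)$, with a constant $B=W_\nu''+O(\eps)$ bounded away from $0$. There $E:=F(U)-U'^2/(2B)$ is constant. Since $1/f(U)=1-\eps\Gamma'(F(U))$, we have $B=U''(1-\eps\Gamma'(F(U)))$. Integrating between two points $\tau',\tau$ of the step, we get
\begin{equation}\label{eq-quad}
U'(\tau)-U'(\tau')=B(\tau-\tau')+\eps\bigl(\mathcal I(U'(\tau))-\mathcal I(U'(\tau'))\bigr),
\end{equation}
where $\mathcal I(p):=\int_0^p\Gamma'(E+\xi^2/(2B))\,d\xi$. An integration by parts gives
\begin{equation}\label{eq-abel}
\mathcal I(p)=B\,\frac{\Gamma(E+\frac{p^2}{2B})-\Gamma(E)}p
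+B\int_0^p\frac{\Gamma(E+\frac{\xi^2}{2B})-\Gamma(E)}{\xi^2}\,d\xi.
\end{equation}
For bounded $E$ and $p$, Lemma~\ref{lem-blow}(b) shows that the first term is $O(|p|^{1/2})$ and the integrand is $O(|\xi|^{-1/2})$. So $\mathcal I$ is bounded on bounded sets.

If $(U,U')$ is bounded at one point of the step, then $E$ is bounded. By \eqref{eq-quad} and a continuity argument, $U'-W_\nu'$ has oscillation $O(\eps)$ on the step. Going through the finitely many steps, we obtain (a). The first assertion of (b) follows from (a).

Under the assumptions of (b), the same bounds allow us to pass to the limit in \eqref{eq-abel} by dominated convergence. The right-hand side of \eqref{eq-abel} is a continuous linear functional of $\Gamma\in\mathcal C^{0,3/4}$. So it can be applied term by term to the series of Lemma~\ref{lem-blow}(c). In the limit, $B=W_\nu''$ and $E+W_\nu'^2/(2B)=x+W_\nu$. Thus the increment of $\mathcal I(U')$ over the step tends to
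\[
\sum_j\int W_\nu''\bigl(\gamma_j(x+W_\nu)-c_j\bigr)\,d\tau,
\]
where the integrals are over the step. We sum over the steps, using $\int W_\nu''=0$, $\int h_\nu=1$ and
\begin{align*}
\int_0^{\tau_\nu}W_\nu''\,\gamma_j(x+W_\nu)\,d\tau
&=-\int_0^{\tau_\nu}W_\nu'^2\,\gamma_j'(x+W_\nu)\,d\tau\\
&=-2\int m_\nu(w)\gamma_j'(x+w)\,dw.
\end{align*}
This gives (b).
\end{proof}

Suppose now, by contradiction, that \eqref{eq-z} has a solution $z$ for each term of our sequence. We call $t_0<t_0'<t_1<\dots<t_4'<t_5:=T$ the \emph{nodes}, and put $V(t):=z'(t)/\un(z(t))$.

\smallskip\noindent
\textit{Step 1. Bounds propagate between nodes.} Assume that $V$ is bounded at one node, along some subsequence. Rescale at the value of $z$ at that node, so that $(v,v')$ is bounded there. On $[t_\nu',t_{\nu+1}]$ we have $v''+cv'=0$, so a bound for $(v,v')$ passes from either endpoint to the other. The same holds on $[t_\nu,t_\nu']$, by Lemma~\ref{lem-kick}(a), \eqref{eq-fast} and $W_\nu'(0)=W_\nu'(\tau_\nu)=0$. Hence $(v,v')$ is bounded at all nodes. By Lemma~\ref{lem-blow}(a), so is $V$.

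\smallskip\noindent
\textit{Step 2. $V(0)$ is bounded.} Otherwise, by Step~1, we may assume that $|V|\to\infty$ at all nodes. Passing to subsequences as needed, suppose that $z'(t_\nu)>0$. We claim that
\[
z'(t_{\nu+1})>0\quad\text{and}\quad z(t_{\nu+1})>z(t_\nu).
\]
This is clear if $z'$ has no zero in $[t_\nu,t_\nu']$. If it has one, rescale at the value of $z$ there. By Lemma~\ref{lem-kick}(a), $v$ is bounded on $[t_\nu,t_\nu']$ and
\[
e^{c(t_\nu'-t_\nu)}v'(t_\nu')-v'(t_\nu)=O(1).
\]
By Lemma~\ref{lem-blow}(a), $v'(t_\nu)\to+\infty$. Hence $v'(t_\nu')$, $v'(t_{\nu+1})$ and $v(t_{\nu+1})$ all tend to $+\infty$, and the claim follows.

The same argument works with the opposite signs. Applying it for $\nu=0,\dots,4$, we get $z(T)\neq z(0)$, a contradiction.

\smallskip\noindent
\textit{Step 3. The limit.} Rescale at $z(0)$. Pass to a subsequence along which Lemma~\ref{lem-blow}(c) holds and $(v,v')$ converges at all nodes. Let $x_\nu:=\lim v(t_\nu)$, so that $x_5=x_0$. By Lemma~\ref{lem-kick}(b), for $\nu=0,\dots,4$,
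\[
v(t_\nu')\to x_\nu,\qquad v'(t_\nu')-v'(t_\nu)\to\eta+\cF_\gamma[m_\nu](x_\nu).
\]
By \eqref{eq-slopes}, $v'(t_\nu')\to\mu q(x_{\nu+1}-x_\nu)$ for $0\leq\nu\leq4$, and $v'(t_\nu)\to\mu(x_\nu-x_{\nu-1})$ for $1\leq\nu\leq5$. So \eqref{eq-system} holds with equality for $\nu=1,\dots,4$. It also holds for $\nu=0$, because $v'(0)\leq v'(T)$. This contradicts Lemma~\ref{lem-system}. \qed

\subsection{Conclusion of the proof}

Fix $\eps$ as in Proposition~\ref{prop-C}. The weight \eqref{eq-weight} does not depend on $\cN$. Define $g(0):=0$ and
\[
g(s):=\frac{s^2}{1+s^2}\,\varphi\Bigl(s-\frac1s\Bigr),\qquad s>0.
\]
This function is smooth and positive for $s>0$. By \eqref{eq-phi}, it is $O(s^{5/3})$ at zero and $O(s^{1/3})$ at infinity, and
\[
g'(s)=\varphi'\Bigl(s-\frac1s\Bigr)+\frac{2s}{(1+s^2)^2}\,\varphi\Bigl(s-\frac1s\Bigr)
\]
is bounded. So $g$ is Lipschitz and satisfies $(g_*)$, $(g_0)$, $(g_\infty)$.

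Let $u$ be a positive $T$-periodic solution of \eqref{eq-main}. Then $\beta:=u-1/u$ satisfies
\[
\beta''+c\beta'+\lambda a\varphi(\beta)=-2u'^2/u^3\leq0.
\]
As $\varphi$ is sublinear, Schauder's theorem gives a solution of
\[
z''+cz'+\lambda a(t)\varphi(\min\{z,\beta\})=0,\qquad z(0)=z(T)=\beta(0).
\]
On a component of $\{z>\beta\}$ we would have $(e^{ct}(z-\beta)')'\geq0$, with $z=\beta$ at the endpoints, which is impossible. So $z\leq\beta$, and consequently
\[
z'(0)\leq\beta'(0)=\beta'(T)\leq z'(T).
\]
Thus $z$ solves \eqref{eq-z}. By Proposition~\ref{prop-C}, equation \eqref{eq-main} has no positive $T$-periodic solution for
\[
\lambda\in\bigcup_{n\in\cN}[\Lambda_n,\Lambda_{n+1}].
\]

For $\cN=\mathbb N$ this set is $[1,+\infty)$, which proves (i). For any infinite $\cN$ it is unbounded. By \eqref{eq-logrho} and \eqref{eq-phi}, a sufficiently sparse infinite $\cN$ gives $|\log\varphi(s-1/s)|\leq\log\Theta(s)$ near zero and near infinity. This proves (ii). \qed

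\section{Neumann boundary conditions}\label{sec-5}

The Neumann problem is variational for every $c$, and the obstruction of Section~\ref{sec-4} does not occur.

\begin{theorem}\label{th-N}
Let $g$ be continuous and satisfy $(g_*)$, $(G_0)$, $(G_\infty)$, with $\limsup_{s\to0^+}g(s)/s<+\infty$. Let $c\in\R$ and $a\in L^1(0,T)$, with $a^+\not\equiv0$ and $\int_0^Te^{ct}a(t)\,dt<0$. Then, for all large $\lambda$, equation \eqref{eq-main} has at least two positive solutions with $u'(0)=u'(T)=0$.
\end{theorem}

\begin{proof}
The new variable $\int_0^te^{-c\xi}d\xi$ reduces the problem to the case $c=0$, with a weight satisfying $(a_*)$. Lemmas~\ref{lem-lower} and~\ref{lem-two} then hold with the same proofs, with $H^1(0,T)$ and $\mathcal C([0,T])$ in place of the periodic spaces and with Neumann conditions in the definition of $\Phi_{\alpha,\beta}$.

It remains to find upper solutions. Let $[r,R]$ satisfy \eqref{eq-rR}, and take $\cG$ and $M$ as in Step~1 of Section~\ref{sec-3.1}. Minimize
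\[
\int_0^T\Bigl(\frac{u'^2}2-\lambda a\,\cG(u)\Bigr)dt\qquad\text{over }\{u\in H^1(0,T)\colon r\leq u\leq M\}.
\]
The functional vanishes at $u\equiv r$. By \eqref{eq-barrier} with $m=\min u$, it is positive whenever $\max u=M$. So a minimizer $\beta$ has $\max\beta<M$. All small non-negative variations of $\beta$ are therefore admissible, and $\beta$ is an upper solution. Conditions $(G_0)$ and $(G_\infty)$ now give the upper solutions required in Lemma~\ref{lem-two}.
\end{proof}

\subsection{Radially symmetric solutions}

Let $\Omega=\{R_1<|x|<R_2\}\subseteq\R^N$ with $R_1>0$. Let $q$ be a continuous radial function on $\overline\Omega$, positive somewhere and with $\int_\Omega q<0$. As in \cite[Section~5.1]{BFZ16}, the variable $t=\int_{R_1}^{|x|}\xi^{1-N}d\xi$ turns the radial problem
\[
-\Delta u=\lambda q(x)g(u)\ \text{ in }\Omega,\qquad\partial_{\mathbf n}u=0\ \text{ on }\partial\Omega
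\]
into a one-dimensional Neumann problem with $c=0$ and a weight of negative mean. Hence, for every $g$ as in Theorem~\ref{th-N}, it has two positive radial solutions when $\lambda$ is large. This removes the regular oscillation hypothesis from \cite[Theorem~5.1]{BFZ16}.

\end{document}
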